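\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\mI}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\der}{\partial}
\newcommand{\J}{{\textstyle\int}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\GK}{{\rm GK}}
\newcommand{\im}{{\rm im}}
\newcommand{\coker}{{\rm coker}}
\newcommand{\gen}{{\rm gen}}
\newcommand{\End}{{\rm End}}
\newcommand{\Frac}{{\rm Frac}}
\newcommand{\ov}{\overline}
\newcommand{\gap}{\medskip}

\begin{document}

\title{The algebra of integro-differential operators on an affine space,\\
its modules and its endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
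\maketitle

\begin{abstract}
Let $\mI_n$ be the algebra of polynomial integro-differential operators in $n$
variables over a field of characteristic zero. Bavula's {\em Strong
Compact-Fredholm Alternative} for $\mI_1$ is extended to all $n$ and to all
finitely generated modules $M$: an element of the maximal ideal of $\mI_n$ has an
image of Gelfand-Kirillov dimension at most $\GK(M)-1$, and every other element has
a kernel and a cokernel of dimension at most $\GK(M)-1$. This is best possible, and
it comes from explicit inequalities that hold in every filtered module. His
analogue of the Theorem of Stafford is also extended to all $n$: the finitely
generated one-sided ideals of $\mI_n$ are $2$-generated, and $\mI_n$ has stable
rank $2$. Finally, his conjecture that {\em all algebra endomorphisms of $\mI_n$
are automorphisms} is proved.

{\em Key Words: integro-differential operators, Weyl algebra, Compact-Fredholm
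Alternative, Gelfand-Kirillov dimension, Theorem of Stafford, stable rank,
Conjecture of Dixmier.}

{\em Mathematics subject classification 2020: 16S32, 16P90, 16D25, 16W20.}
\end{abstract}

\section{Introduction}

In what follows, $K$ is a field of characteristic zero; algebras are associative
$K$-algebras and their homomorphisms preserve $1$; modules are left modules unless
stated otherwise; $\N=\{0,1,\ldots\}$; $P_n=K[x_1,\ldots,x_n]$ with $n\geq1$;
$\der_i$ is the $i$'th partial derivative on $P_n$ and $\J_i$ is the integration
$x^\alpha\mapsto(\alpha_i+1)^{-1}x_ix^\alpha$. The elements $x_i,\der_i$ generate
the {\em Weyl algebra} $A_n\subseteq\End_K(P_n)$, and together with the $\J_i$ they
generate the {\em algebra $\mI_n$ of polynomial integro-differential operators}.
We write $A_{n,\leq r}$ and $\mI_{n,\leq r}$ for the spans of the words of length
at most $r$ in these generators. The algebra $\mI_n$ has a unique maximal ideal
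$\ga_n$, and $B_n:=\mI_n/\ga_n$ is a localization of $A_n$, \cite{Bav-alg}. For a
module $M$ and an element $a$, $a_M$ is the map $m\mapsto am$.

\gap

In \cite[Theorem 3.1]{Bav-line}, Bavula proved the {\em Strong Compact-Fredholm
Alternative} for $\mI_1$: on every simple module, the elements of $\ga_1$ have
finite dimensional image and all other elements have finite dimensional kernel and
cokernel. For $A_1$, the finiteness of kernels and cokernels is due to McConnell
and Robson \cite{MR73}. He also showed that the finitely generated one-sided ideals
of $\mI_1$ are $2$-generated \cite[Theorem 4.5]{Bav-line}, and he used the
Alternative to prove that the endomorphisms of $\mI_1$ are automorphisms
\cite{Bav-Dix}. All three proofs depend on finiteness properties that are lost when
$n\geq2$; for instance, $\mI_n$ is then not coherent \cite{Bav-hol}. As far as we
know, none of the three results has been extended beyond $n=1$. We extend each of
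them to all $n$.

\gap

Section \ref{PREL} fixes the notation, and Section \ref{ALT} deals with the
Alternative. Taken literally it is false for $n\geq2$, since the kernel of $\der_1$
on the simple module $P_n$ is neither finite dimensional nor of finite codimension.
The form that survives measures subspaces and factor spaces by their
Gelfand-Kirillov dimension.

\begin{itemize}
\item (Theorem \ref{SCFA}) {\em Let $M$ be a nonzero finitely generated
$\mI_n$-module and $a\in\mI_n$. Then}
\begin{enumerate}
\item $\GK(\ker(a_M))\leq\GK(M)-1$ {\em iff} $\GK(\coker(a_M))\leq\GK(M)-1$
{\em iff} $a\notin\ga_n$.
\item $\GK(\im(a_M))\leq\GK(M)-1$ {\em iff} $a\in\ga_n$.
\end{enumerate}
\end{itemize}

The drop by $1$ cannot be improved. The theorem is deduced from the following
inequalities, in which $M=\bigcup M_k$ is an arbitrary filtered module and
$h(k)=\dim M_k$.

\begin{itemize}
\item (Theorem \ref{INEQ}) {\em Let $a\in\mI_{n,\leq r}$.}
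\begin{enumerate}
\item {\em If $a\notin\ga_n$ then $\dim(M_k\cap\ker(a_M))\leq h(k)-h(k-(n+1)r)$
and}

$\dim M_k/(M_k\cap aM)\leq h(k)-h(k-(n+2)r)$.
\item {\em If $a\in\ga_n$ then} $\dim(M_k\cap aM)\leq h(k)-h(k-nr)$.
\end{enumerate}
\end{itemize}

For $n=1$ they give back Bavula's Alternative, now with explicit bounds (Corollary
\ref{NONE}). In the bound for the kernel, the shift $(n+1)r$ is optimal for $n=1$
and has the right order of magnitude in $n$ and $r$; we have not determined the
best shift for $n\geq2$. Theorem \ref{SYS} treats systems of equations. The source
of all these estimates is a sharp inequality for the Weyl algebra (Theorem
\ref{WEYL}). The closest earlier result known to us is the uniqueness of the
Sylvester rank function on a simple Noetherian ring, due to Jaikin-Zapirain and
L\'opez-\'Alvarez \cite[Proposition 4.2]{JL}. For a good filtration on an
$A_n$-module it implies that the part of the kernel of a nonzero operator lying in
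$M_k$ has dimension $o(h(k))$, but it gives no rate.

\gap

In Section \ref{STAF}, we find the least number $\gen(M)$ of generators of a module
in terms of $B_n$. Combined with the Theorem of Stafford for $A_n$
\cite{Stafford}, the method gives the strong form of that theorem for $\mI_n$.

\begin{itemize}
\item (Theorem \ref{GEN}) {\em $\gen(M)=\max\{1,\gen(M/\ga_nM)\}$ for all nonzero
finitely generated $\mI_n$-modules $M$.}
\item (Theorem \ref{TWO}) {\em For all $a,b,c\in\mI_n$ there are $f,g\in\mI_n$ with
$$\mI_na+\mI_nb+\mI_nc=\mI_n(a+fc)+\mI_n(b+gc).$$
So, two generators suffice for any finitely generated one-sided ideal of $\mI_n$.
One generator does not always suffice. The stable rank of $\mI_n$ is $2$.}
\end{itemize}

Section \ref{ENDO} settles the following conjecture, which was stated in
\cite{Bav-Dix} and recalled in \cite{Bav-gldim}.

\gap

{\bf The Conjecture of Bavula} (2010): {\em the analogue of the Conjecture of
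Dixmier holds for all the algebras $\mI_n$.}

\begin{itemize}
\item (Theorem \ref{DIX}) {\em For all $n\geq1$, every algebra endomorphism of
$\mI_n$ is an automorphism.}
\end{itemize}

The corresponding statement for the Weyl algebras fails in higher rank; an explicit
counterexample for $A_4$ is given in \cite{Long}. The proof of Theorem \ref{DIX}
also recovers the description of the automorphisms of $\mI_n$ found in
\cite{Bav-aut}.

\section{The algebra $\mI_n$}\label{PREL}

In this section, we recall the facts from \cite{Bav-alg} that are needed later and
prove a lemma that links $\mI_n$ to $A_n$.

Put $H_i:=\der_ix_i$ and $e_i:=1-\J_i\der_i$; then $x_i=\J_iH_i$. The algebra
$\mI_n$ is the tensor product of the algebras
$\mI_1(i):=K\langle\der_i,\J_i,H_i\rangle\simeq\mI_1$, whose defining relations are
\begin{equation}\label{rel}
\der_i\J_i=1,\quad [H_i,\J_i]=\J_i,\quad [H_i,\der_i]=-\der_i,\quad
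H_ie_i=e_iH_i=e_i .
\end{equation}
The operators $\der_i$ and $\J_i$ shift the basis $x_i^{[k]}:=x_i^k/k!$ of $K[x_i]$
down and up, and $H_ix_i^{[k]}=(k+1)x_i^{[k]}$. The elements $\J_i^ke_i\der_i^l$
$(k,l\in\N)$ are the matrix units for this basis. They span an ideal $F(i)$ of
$\mI_1(i)$, and $\ga_n=\sum_i\mI_ne_i\mI_n$.

The algebra $B_n=\bigotimes_iB_1(i)$, where $B_1(i):=\mI_1(i)/F(i)$, is a Noetherian
domain,
$$B_n=\bigoplus_{\gamma\in\Z^n}K[H_1,\ldots,H_n]\der^\gamma,\qquad
\der^\gamma q(H)=q(H+\gamma)\der^\gamma .$$
The image of $a\in\mI_n$ in $B_n$ is denoted by $\ov{a}$; the image of $\J_i$ is
$\der_i^{-1}$. We have $A_n\cap\ga_n=0$, and $B_n$ is the localization of $A_n$ at
the powers of the $\der_i$. Both $\mI_n$ and $B_n$ have Gelfand-Kirillov dimension
$2n$. The rule $\der_i^*=\J_i$, $\J_i^*=\der_i$, $H_i^*=H_i$ defines an involution
of $\mI_n$ that preserves $\ga_n$. We use it to pass between left and right modules.

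Let $\bd:=\der_1\cdots\der_n$ and $\bs:=\J_1\cdots\J_n$, so that $\bd\bs=1$.

\begin{lemma}\label{BASIC}
\begin{enumerate}
\item If $f\in\ga_n$ then $\bd^Nf=f\bs^N=0$ for all $N\gg0$.
\item If $a\in\mI_{n,\leq r}$ then $\bd^ra\in A_{n,\leq(n+1)r}$, and $\bd^ra=0$ iff
$a\in\ga_n$.
\item If $L$ is a submodule of an $\mI_n$-module $M$ then $L\cap\ga_nM=\ga_nL$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The ideal $\ga_n$ is spanned by the elements $\J_i^ke_i\der_i^lb$
where $b$ commutes with $\mI_1(i)$, and $\der_ie_i=e_i\J_i=0$.

2. Let $n=1$ and let $w$ be a word of length $r$. By induction on $r$, the identities
$$\der^r\J=\der^{r-1},\qquad \der^r\der=\der^2\der^{r-1},\qquad
\der^rx=(x\der+r)\der^{r-1}$$
show that $\der^rw\in A_{1,\leq2r}$. For general $n$, a word of length at most $r$
is a product $w=w_1\cdots w_n$ of words $w_i\in\mI_1(i)$ of lengths $r_i$ with
$\sum r_i\leq r$. Then $\bd^rw=\prod_i\der_i^{r-r_i}(\der_i^{r_i}w_i)$ lies in $A_n$
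and has degree at most $\sum(r+r_i)\leq(n+1)r$. The last claim holds because
$\ov{\bd}$ is a unit and $A_n\cap\ga_n=0$.

3. If $m\in L\cap\ga_nM$ then $\bd^Nm=0$ for some $N$, and so
$m=(1-\bs^N\bd^N)m\in\ga_nL$. $\Box$

\section{The Strong Compact-Fredholm Alternative for $\mI_n$}\label{ALT}

In this section, we prove an inequality for the Weyl algebra (Theorem \ref{WEYL})
and derive from it both halves of the Alternative (Theorems \ref{INEQ} and
\ref{SCFA}).

\gap

{\it Definition}. A module $M$ over $A_n$ (resp. $\mI_n$) is {\em filtered} if it is
the union of an ascending chain of finite dimensional subspaces $M_k$, $k\in\Z$,
such that $M_k=0$ for $k<0$ and the generators $x_i,\der_i$ (resp.
$x_i,\der_i,\J_i$) map $M_k$ into $M_{k+1}$. We put $h(k):=\dim M_k$. The filtration
is not assumed to be good.

\begin{theorem}\label{WEYL}
Let $M$ be a filtered $A_n$-module and $0\neq a\in A_{n,\leq r}$. Then, for all $k$,
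$$\dim(M_k\cap\ker(a_M))\leq h(k)-h(k-r).$$
Equality holds for $a=\der_1^r$ and $M=P_n$ filtered by degree.
\end{theorem}

{\it Proof}. We may assume that $a$ has degree exactly $r$. Let $a_r$ be its top
homogeneous part, viewed as a commutative polynomial in $2n$ variables, and choose
$(\xi,\eta)\in K^{2n}$ with $a_r(\xi,\eta)\neq0$. Let
$z:=\sum(\eta_ix_i-\xi_i\der_i)$ and $\delta(b):=bz-zb$. The derivation $\delta$
sends $x_i$ to $\xi_i$ and $\der_i$ to $\eta_i$. Hence
$$\lambda:=\delta^r(a)=r!\,a_r(\xi,\eta)$$
is a nonzero scalar. (So far this is the usual reduction to a monic operator, cf.
\cite[Proposition 3.2]{AMP}.)

Let $t$ be a central variable, and let $w:=z-t$ act on $M[t]:=K[t]\otimes M$. The map
$w$ is $K[t]$-linear and raises the degree in $t$ of each nonzero element by one.
So it is injective and $\bigcap_mw^mM[t]=0$. We claim that
\begin{equation}\label{cauchy}
\ker(a_{M[t]})\cap w^rM[t]=0 .
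\end{equation}
A nonzero element of $w^rM[t]$ has the form $w^mu$ with $m\geq r$ and
$u\notin wM[t]$. Since $bw=wb+\delta(b)$ for all $b\in A_n$,
$$aw^mu=\sum_{j=0}^r\binom{m}{j}w^{m-j}\delta^j(a)u
=w^{m-r}\Big(\binom{m}{r}\lambda u+wu'\Big)$$
for some $u'\in M[t]$. The element in the brackets is not in $wM[t]$, so
$aw^mu\neq0$. This proves (\ref{cauchy}).

Let $W:=M_k\cap\ker(a_M)$. Then $W[t]$ and $w^rM_{k-r}[t]$ are free
$K[t]$-submodules of $M_k[t]$, of ranks $\dim W$ and $h(k-r)$. By (\ref{cauchy}),
their sum is direct. Therefore $\dim W+h(k-r)\leq h(k)$.

Finally, $\der_1^r$ maps the polynomials of degree $\leq k$ onto those of degree
$\leq k-r$, which gives the case of equality. $\Box$

\begin{theorem}\label{INEQ}
Let $M$ be a filtered $\mI_n$-module, $a\in\mI_{n,\leq r}$ and $k\in\Z$.
\begin{enumerate}
\item If $a\notin\ga_n$ then
\begin{enumerate}
\item $\dim(M_k\cap\ker(a_M))\leq h(k)-h(k-(n+1)r)$; equivalently,
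$\dim aM_k\geq h(k-(n+1)r)$;
\item $\dim M_k/(M_k\cap aM)\leq h(k)-h(k-(n+2)r)$.
\end{enumerate}
\item If $a\in\ga_n$ then $\dim(M_k\cap aM)\leq h(k)-h(k-nr)$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1(a). By Lemma \ref{BASIC}.(2), $b:=\bd^ra$ is a nonzero element of
$A_{n,\leq(n+1)r}$. Since $\ker(a_M)\subseteq\ker(b_M)$, Theorem \ref{WEYL} applies.

1(b). The space $M_k\cap aM$ contains $aM_{k-r}$, whose dimension is at least
$h(k-(n+2)r)$ by statement 1(a).

2. By Lemma \ref{BASIC}.(2), $aM$ is annihilated by $\bd^r\in A_{n,\leq nr}$. Apply
Theorem \ref{WEYL} to $\bd^r$. $\Box$

\gap

Each left-hand side $f(k)$ of the three upper bounds is a non-decreasing function
of $k$. Summing a bound $f(j)\leq h(j)-h(j-c)$ over $j=k+1,\ldots,l$ therefore gives
\begin{equation}\label{aver}
(l-k)f(k)\leq\sum_{j\leq l}\big(h(j)-h(j-c)\big)\leq c\,h(l)\qquad(l>k).
\end{equation}

{\bf Gelfand-Kirillov dimension of kernels, images and cokernels}. Let $M$ be a
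nonzero $\mI_n$-module generated by a finite dimensional subspace $M_0$, and let
$M_k:=\mI_{n,\leq k}M_0$ for $k\geq0$. For a subspace $U\subseteq M$, put (with
$\log0=-\infty$)
$$\GK(U):=\limsup_{k\to\infty}\frac{\log\dim(M_k\cap U)}{\log k},\qquad
\GK(M/U):=\limsup_{k\to\infty}\frac{\log\dim M_k/(M_k\cap U)}{\log k}.$$
Another choice of $M_0$, or of a finite generating set of $\mI_n$, gives a filtration
$M'_k$ with $M_k\subseteq M'_{Ck}$ and $M'_k\subseteq M_{Ck}$ for some $C$ and all
$k\geq1$. So these numbers are independent of the choices. For $U=M$ we get the
usual Gelfand-Kirillov dimension, and $0\leq\GK(M)\leq2n$.

\begin{theorem}\label{SCFA}
{\rm (Strong Compact-Fredholm Alternative for $\mI_n$)} Let $M$ be a nonzero finitely
generated left or right $\mI_n$-module, $d:=\GK(M)$ and $a\in\mI_n$.
\begin{enumerate}
\item If $a\notin\ga_n$ then $\GK(\ker(a_M))\leq d-1$, $\GK(\coker(a_M))\leq d-1$ and
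$\GK(\im(a_M))=d$.
\item If $a\in\ga_n$ then $\GK(\im(a_M))\leq d-1$ and
$\GK(\ker(a_M))=\GK(\coker(a_M))=d$.
\end{enumerate}
\end{theorem}

{\it Proof}. In view of the involution, it is enough to consider left modules.
Taking $l=2k$ in (\ref{aver}) gives $f(k)\leq c\,h(2k)/k$, and the three inequalities
follow. The three equalities then follow from
\begin{eqnarray*}
h(k)&\leq&\dim(M_k\cap\ker(a_M))+\dim(M_{k+r}\cap aM),\\
h(k)&=&\dim(M_k\cap aM)+\dim M_k/(M_k\cap aM),
\end{eqnarray*}
where $a\in\mI_{n,\leq r}$. $\Box$

\begin{corollary}\label{NONE}
Let $M$ be a filtered $\mI_1$-module with $e:=\liminf_{l\to\infty}h(l)/l<\infty$, and
let $a\in\mI_{1,\leq r}$.
\begin{enumerate}
\item If $a\notin\ga_1$ then $\dim\ker(a_M)\leq2re$ and $\dim\coker(a_M)\leq3re$.
\item If $a\in\ga_1$ then $\dim\im(a_M)\leq re$.
\end{enumerate}
\end{corollary}

{\it Proof}. Divide (\ref{aver}) by $l$ and let $l\to\infty$. $\Box$

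\gap

Simple $\mI_1$-modules have linear growth, being either $K[x]$ or simple
$B_1$-modules (see \cite[Theorem 2.1 and the proof of Theorem 3.1]{Bav-line}). So
Corollary \ref{NONE} is an effective form of Bavula's Alternative.

\gap

{\bf Sharpness}. 1. For $M=P_n$ we have $d=n$, while the kernel of $\der_1$, the
cokernel of $x_1$ and the image of $e_1$ all have Gelfand-Kirillov dimension $n-1$.
Thus none of the three bounds in Theorem \ref{SCFA} can be lowered.

2. The element $\der$ acts bijectively on the $A_1$-module $M=K[x]\exp(x)$, so $M$ is
a $B_1$-module and hence an $\mI_1$-module. Filter it by the degree in $x$; then
$h(k)=k+1$ for $k\geq0$. The element $(\der-2+\J)^r\in\mI_{1,\leq r}$ acts as
$\der^{-r}(\der-1)^{2r}$, and its kernel has dimension $2r$. So the bounds for the
kernel in Theorem \ref{INEQ} and Corollary \ref{NONE} are attained when $n=1$.

3. Let $\rho:=\lfloor r/2\rfloor$ and
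$a:=1-\sum_{i=1}^n(1-\J_i^\rho\der_i^\rho)\in\mI_{n,\leq r}\setminus\ga_n$. This
element annihilates every monomial of $P_n$ with exactly one exponent smaller than
$\rho$. The number of such monomials of degree $\leq k$ is
$n\rho\,k^{n-1}/(n-1)!+O(k^{n-2})$, whereas
$h(k)-h(k-c)=c\,k^{n-1}/(n-1)!+O(k^{n-2})$. So the shift in Theorem \ref{INEQ}.(1a)
cannot be made smaller than $n\lfloor r/2\rfloor$.

\gap

{\bf Systems of integro-differential equations}. For a matrix, the two cases of the
Alternative are replaced by a rank.

\begin{theorem}\label{SYS}
Let $a$ be a $p\times q$ matrix over $\mI_n$, and let $\varrho$ be the rank of
$\ov{a}$ over the skew field $\Frac(B_n)=\Frac(A_n)$. There is $c\in\N$, depending
only on $a$, such that for all filtered $\mI_n$-modules $M$ and all $k$,
$$\varrho\,h(k-c)\leq\dim aM_k^q\leq q\,h(k)-(q-\varrho)h(k-c).$$
In particular, if $h(k)=ek^d+O(k^{d-1})$ then
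$\dim aM_k^q=\varrho\,h(k)+O(k^{d-1})$.
\end{theorem}

{\it Proof}. There are matrices $U_0,V_0$ over $\Frac(B_n)$ such that
$U_0\ov{a}V_0=1_\varrho$, the identity matrix. Clearing the denominators of $U_0$ on
the left and those of $V_0$ on the right, we get matrices $U,V$ over $\mI_n$ and an
element $b\notin\ga_n$ with $UaV\equiv b1_\varrho\bmod\ga_n$. After multiplying $U$ and
$b$ on the left by $\bd^N$ we have $UaV=b1_\varrho$, by Lemma \ref{BASIC}.(1). If the
entries of $V$ lie in $\mI_{n,\leq c_1}$ then
$$\dim aM_k^q\geq\dim UaVM_{k-c_1}^\varrho=\varrho\dim bM_{k-c_1},$$
and Theorem \ref{INEQ}.(1a) gives the lower bound.

Next, there is a $q\times(q-\varrho)$ matrix $W$ over $\mI_n$ such that $\ov{W}$ has
rank $q-\varrho$ and $\ov{a}\ov{W}=0$. Replacing $W$ by $W\bs^N$, we may assume that
$aW=0$. Then the kernel of $a$ on $M_k^q$ contains $WM_{k-c_2}^{q-\varrho}$ for a
suitable $c_2$. The lower bound, applied to $W$, now gives the upper bound for $a$.
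$\Box$

\section{Finitely generated one-sided ideals of $\mI_n$ are $2$-generated}\label{STAF}

In this section, we show that generators of $M/\ga_nM$ can be lifted to generators of
$M$ (Theorem \ref{GEN}), and we prove the analogue of the Theorem of Stafford for
$\mI_n$ (Theorem \ref{TWO}). Both results rest on the next lemma.

\begin{lemma}\label{COMP}
Let $p\in\mI_n\setminus\ga_n$ and $f_1,\ldots,f_m\in\{e_1,\ldots,e_n\}$, repetitions
being allowed. Then there are $u_1,\ldots,u_m,v_1,\ldots,v_m\in\ga_n$ such that
$u_lpv_l=f_l$ for all $l$, and $u_lpv_{l'}=0$ for all $l\neq l'$.
\end{lemma}

{\it Proof}. Let $m=1$ and, say, $f_1=e_1$. Replacing $p$ by $\bd^Np$, we may assume
that $0\neq p\in A_n$. Since $A_n$ is simple, $1=\sum_{j=1}^qa_jpb_j$ for some
$a_j,b_j\in A_n$. Fix $r$ such that all the products $a_jpb_{j'}$ lie in
$A_{n,\leq r}$.

Let $A'$ be the Weyl algebra in the variables $x_2,\ldots,x_n$. The operator
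$x_1^\alpha\der_1^\beta$ maps $x_1^{[k]}$ to a multiple of $x_1^{[k+\alpha-\beta]}$,
and for $\alpha=\beta$ the factor is $k(k-1)\cdots(k-\alpha+1)$. Therefore, for
$c\in A_{n,\leq r}$ and $k,k'\in\N$,
\begin{equation}\label{entry}
e_1\der_1^k\,c\,\J_1^{k'}e_1=
\begin{cases}
e_1\varphi_c(k)&\text{if }k=k',\\
0&\text{if }|k-k'|>r,
\end{cases}
\end{equation}
where $\varphi_c\in A'[t]$ is a polynomial of degree at most $r$ that depends linearly
on $c$, and $\varphi_1=1$.

Choose natural numbers $k_{j\nu}$ $(1\leq j\leq q,\ 0\leq\nu\leq r)$ any two of which
differ by more than $r$. By Lagrange interpolation, there are
$\lambda_{j\nu}\in K$ with $\sum_\nu\lambda_{j\nu}\varphi(k_{j\nu})=\varphi(0)$ for all
$j$ and all polynomials $\varphi$ of degree at most $r$. Put
$$u_1:=\sum_{j,\nu}\lambda_{j\nu}e_1\der_1^{k_{j\nu}}a_j,\qquad
v_1:=\sum_{j,\nu}b_j\J_1^{k_{j\nu}}e_1 .$$
By (\ref{entry}), $u_1pv_1=e_1\sum_j\varphi_{a_jpb_j}(0)=e_1\varphi_1(0)=e_1$.

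Now let $m>1$, and suppose that $u_l,v_l$ have been found for $l<m$. By Lemma
\ref{BASIC}.(1), there is $N$ with $u_lp\bs^N=\bd^Npv_l=0$ for all $l<m$. The case
$m=1$, applied to $\bd^Np\bs^N\notin\ga_n$, gives $u,v\in\ga_n$ with
$u\bd^Np\bs^Nv=f_m$. Take $u_m:=u\bd^N$ and $v_m:=\bs^Nv$. $\Box$

\begin{lemma}\label{REST}
Let $M$ be a finitely generated $\mI_n$-module, let $y_1,\ldots,y_r\in M$ generate
$M$ modulo $\ga_nM$, and let $M'$ be a submodule with $M=\sum\mI_ny_j+M'$. Then there
are $f_1,\ldots,f_m\in\{e_1,\ldots,e_n\}$ and $w_l\in f_lM'$ such that
$y_1,\ldots,y_r,w_1,\ldots,w_m$ generate $M$.
\end{lemma}

{\it Proof}. The module $Q:=M/\sum\mI_ny_j$ is finitely generated and
$Q=\ga_nQ=\sum_i\mI_ne_iQ$. So it is generated by finitely many elements of
$\bigcup_ie_iQ$. It remains to note that $e_iM'$ maps onto $e_iQ$. $\Box$

\begin{theorem}\label{GEN}
Let $M$ be a nonzero finitely generated $\mI_n$-module. Then
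$$\gen(M)=\max\{1,\gen(M/\ga_nM)\}.$$
\end{theorem}

{\it Proof}. Let $r$ be the right-hand side; clearly $\gen(M)\geq r$. Choose
$y_1,\ldots,y_r$ that generate $M$ modulo $\ga_nM$. Take $f_l,w_l$ from Lemma
\ref{REST} with $M'=M$, and $u_l,v_l$ from Lemma \ref{COMP} with $p=1$. Fix $N$ such
that $\bd^Nv_l=0$ for all $l$, and put
$$y:=\bs^Ny_1+\sum_lv_lw_l .$$
Then $\bd^Ny=y_1$ and $u_l(y-\bs^Ny_1)=f_lw_l=w_l$. Hence $y,y_2,\ldots,y_r$ generate
$M$. $\Box$

\gap

We use the Theorem of Stafford \cite[Theorem 3.1]{Stafford} in the following form:
{\em for all $a,b,c\in A_n$ there are $f,g\in A_n$ such that
$A_na+A_nb+A_nc=A_n(a+fc)+A_n(b+gc)$.} The same holds in $B_n$. Indeed, for
$a,b,c\in B_n$ and large $N$, apply it to $\bd^Na,\bd^Nb,\bd^Nc\in A_n$ and replace
$f,g$ by $\bd^{-N}f\bd^N,\bd^{-N}g\bd^N$.

\begin{theorem}\label{TWO}
\begin{enumerate}
\item For all $a,b,c\in\mI_n$ there are $f,g\in\mI_n$ such that
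$$\mI_na+\mI_nb+\mI_nc=\mI_n(a+fc)+\mI_n(b+gc).$$
\item A finitely generated left or right ideal of $\mI_n$ is $2$-generated, and it is
principal if it lies in $\ga_n$.
\item The left ideal $\mI_n(\der_1-1)^2+\mI_n(x_1(\der_1-1)-1)$ is not principal.
\item The stable rank of $\mI_n$ is $2$.
\end{enumerate}
\end{theorem}

{\it Proof}. For a left ideal $L$, Lemma \ref{BASIC}.(3) identifies $L/\ga_nL$ with
the image $\ov{L}$ of $L$ in $B_n$.

1. Let $L:=\mI_na+\mI_nb+\mI_nc$. By the Theorem of Stafford for $B_n$, after adding
left multiples of $c$ to $a$ and $b$ we may assume that $a,b$ generate $L$ modulo
$\ga_nL$. As $B_n$ is an Ore domain, $pa+qb\in\ga_n$ for some $p,q\in\mI_n$ not both in
$\ga_n$; by symmetry, let $p\notin\ga_n$. Multiplying $p$ and $q$ on the left by
$\bd^N$, we may assume that $pa+qb=0$.

Take $f_l,w_l$ from Lemma \ref{REST} with $M=L$ and $M'=\mI_nc$, and take $u_l,v_l$
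from Lemma \ref{COMP}. Put $a':=a+\sum_lv_lw_l\in a+\mI_nc$. Then
$$u_l(pa'+qb)=\sum_{l'}u_lpv_{l'}w_{l'}=w_l .$$
So $\mI_na'+\mI_nb$ contains all the $w_l$, hence also $a$, and it is equal to $L$.

2. The first claim follows from statement 1 by induction on the number of generators,
and the second from Theorem \ref{GEN}. For right ideals, apply the involution.

3. Denote this left ideal by $L$, and suppose that $\ov{L}=B_ng$. The algebra $B_n$ is a
free right module over $\Lambda:=K[\der_1^{\pm1},\ldots,\der_n^{\pm1}]$ with basis
$\{x^\alpha\}$, and the total degree in $x$ is additive on products. From
$(\der_1-1)^2\in B_ng$ we get $g\in\Lambda$, and so $B_ng=\bigoplus x^\alpha\Lambda g$.
Since $x_1(\der_1-1)-1\in B_ng$, we have $1\in\Lambda g$, i.e., $\ov{L}=B_n$. This is
impossible, as $\ov{L}$ annihilates the element $x_1\exp(x_1+\cdots+x_n)$ of the
$B_n$-module $P_n\exp(x_1+\cdots+x_n)$.

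4. By statement 1, the stable rank is at most $2$. Suppose that it is $1$. Since
$\mI_n\der_1+\mI_ne_1=\mI_n$, some element $\der_1+fe_1$ has a left inverse. It also has
the right inverse $\J_1$. So $\J_1$ is a unit, which contradicts $e_1\J_1=0$. $\Box$

\gap

{\it Remark}. In the recent preprint \cite{AMP}, Albert, Moser and Philipp prove
Stafford's conjecture that {\em finitely generated torsion $A_n$-modules are cyclic}.
This passes to the localization $B_n$. With Theorem \ref{GEN}, it shows that a finitely
generated $\mI_n$-module $M$ is cyclic whenever $M/\ga_nM$ is a torsion $B_n$-module. In
particular, {\em any} element $a\notin\ga_n$ of a finitely generated left ideal $L$ can
be taken as one of its two generators (let $M=L/\mI_na$). None of our theorems depends
on \cite{AMP}.

\section{Endomorphisms of the algebra $\mI_n$}\label{ENDO}

In this section, the Conjecture of Bavula is proved (Theorem \ref{DIX}). The outline is
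that of his proof for $n=1$ in \cite{Bav-Dix}: determine the endomorphism modulo the
maximal ideal, examine the eigenvalues of the image of $H$, and build an intertwining
operator from monomials of large degree. That proof takes place in $K[x]$, where
$\ga_1$ acts by maps of finite rank. For $n\geq2$ this fails in $P_n$. We therefore reach
$P_n$ by an induction over $2^n$ bimodules, at each step of which the error term has
finite rank over a ring of coefficients.

\gap

{\bf The bimodules $X_I$}. Let $I\subseteq\{1,\ldots,n\}$, let $J$ be its complement,
and let $B(J):=\bigotimes_{j\in J}B_1(j)$, with $B(\emptyset):=K$. Put
$$X_I:=K[x_i\,|\,i\in I]\otimes B(J)=\bigoplus_{\beta\in\N^I}x^{[\beta]}B(J),\qquad
x^{[\beta]}:=\prod_{i\in I}x_i^{[\beta_i]}.$$
This is an $(\mI_n,B(J))$-bimodule: $\mI_1(i)$ acts on $K[x_i]$ for $i\in I$, and
$\mI_1(j)$ acts on $B_1(j)$ by left multiplication for $j\in J$. The two extreme cases
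are $X_\emptyset=B_n$ and $X_{\{1,\ldots,n\}}=P_n$. The {\em rank} of a right
$B(J)$-module is its dimension after tensoring with $\Frac(B(J))$. We call an element
of $\N^I$ {\em large} if all its coordinates are sufficiently large.

\begin{lemma}\label{BIMOD}
Let $I\neq\emptyset$.
\begin{enumerate}
\item Each $f\in\ga_n$ annihilates $x^{[\beta]}B(J)$ for all large $\beta$.
\item If $f\in\mI_n$ annihilates $X_{I\setminus\{i\}}$ for all $i\in I$ then $fX_I$ is a
finitely generated right $B(J)$-module.
\item An $(\mI_n,B(J))$-bimodule that is finitely generated over $B(J)$ is zero.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. If all $\beta_i\geq N$ then $x^{[\beta]}B(J)\subseteq\bs^NX_I$. Apply
Lemma \ref{BASIC}.(1).

2. The algebra $\mI_n$ acts on $X_I$ through its factor algebra
$C_I:=\bigotimes_{i\in I}\mI_1(i)\otimes B(J)$, and $C_I$ acts faithfully. The same is
true for each $I\setminus\{i\}$. So the image of $f$ in $C_I$ lies in the kernels of all
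the maps $C_I\to C_{I\setminus\{i\}}$, that is, in
$\bigotimes_{i\in I}F(i)\otimes B(J)$. Hence $fX_I$ lies in a finite sum of the modules
$x^{[\beta]}B(J)$, and $B(J)$ is Noetherian.

3. This is a standard growth argument. Suppose that $Z=\sum_{l=1}^qz_lB(J)\neq0$ is such
a bimodule. The simple algebra $A_n$ acts faithfully on $Z$, so the map
$A_n\to Z^q$, $a\mapsto(az_1,\ldots,az_q)$, is injective. Choose a finite dimensional
subspace $V$ of $B(J)$ with $1\in V$ such that all $x_iz_l$ and $\der_iz_l$ lie in
$\sum_{l'}z_{l'}V$. Then $A_{n,\leq k}z_l\subseteq\sum_{l'}z_{l'}V^k$, and so
$\dim A_{n,\leq k}\leq q^2\dim V^k$ for all $k$. This gives $2n\leq\GK(B(J))=2|J|$, a
contradiction. $\Box$

\gap

{\bf Endomorphisms modulo $\ga_n$}. For an endomorphism $\sigma$ of $\mI_n$, we write
$a':=\sigma(a)$. The elements $\der_i',\J_i',H_i',e_i'$ satisfy the relations
(\ref{rel}), and those with different indices commute.

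\begin{proposition}\label{SYMB}
Let $\sigma$ be an endomorphism of $\mI_n$. There are a permutation $\pi$, nonzero
scalars $\lambda_i$ and scalars $c_i$ such that, for all $i$,
$$\der_i'\equiv\lambda_i\der_{\pi(i)},\qquad \J_i'\equiv\lambda_i^{-1}\J_{\pi(i)},\qquad
H_i'\equiv H_{\pi(i)}+c_i\mod\ga_n .$$
\end{proposition}

{\it Proof}. {\em Step 1: the images in $B_n$}. Since $\der_i'\J_i'=1$ and $B_n$ is a
domain, $\ov{\der_i'}$ is a unit with inverse $\ov{\J_i'}$. The units of the
$\Z^n$-graded domain $B_n$ are the nonzero scalar multiples of the $\der^\gamma$. So
$\ov{\der_i'}=\lambda_i\der^{\gamma_i}$ with
$\gamma_i=(\gamma_{i1},\ldots,\gamma_{in})\in\Z^n$.

The vectors $\gamma_i$ are linearly independent. Indeed, if $\sum m_l\gamma_l=0$ with
$m_l\in\Z$ then $y:=\prod_l\ov{\der_l'}^{\,m_l}$ is a nonzero scalar, and
$0=[y,\ov{H_i'}]=m_iy$. Define rational numbers $\theta_{ij}$ by
\begin{equation}\label{theta}
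\sum_j\theta_{ij}\gamma_{lj}=\delta_{il}\qquad(1\leq i,l\leq n).
\end{equation}
As $[\der^\gamma,H_j]=\gamma_j\der^\gamma$ for $\gamma=(\gamma_j)\in\Z^n$, the element
$p_i:=\ov{H_i'}-\sum_j\theta_{ij}H_j$ commutes with all the $\der^{\gamma_l}$. Its
coefficients in $K[H_1,\ldots,H_n]$ are thus invariant under a lattice of translations
of rank $n$, so they are constants:
$$p_i\in K[\der_1^{\pm1},\ldots,\der_n^{\pm1}].$$

{\em Step 2: leading terms}. Fix $j$, and let $Y:=X_{\{j\}}$ and
$B':=B(\{1,\ldots,n\}\setminus\{j\})$. We grade $Y$ by the degree in $x_j$; then
$Y_{\leq k}$ is a free right $B'$-module of rank $k+1$. Let $a\in\mI_n$ and
$\ov{a}=\sum_{s\leq m}\der_j^{-s}a_s(H_j)$, where $a_s\in B'[t]$. By Lemma
\ref{BIMOD}.(1),
$$a(x_j^{[k]}b)=\sum_sx_j^{[k+s]}a_s(k+1)b\qquad(k\gg0,\ b\in B').$$
Consequently, for all $k\gg0$:

\gap

$(\ast)$ {\em $aY_{\leq k}\subseteq Y_{\leq k+m}$; and if $y\in Y$ has degree $k$ and
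leading coefficient $b$, then the coefficient of $x_j^{[k+m]}$ in $ay$ is
$a_m(k+1)b$.}

\gap

{\em Step 3: the $j$'th column of the matrix $(\gamma_{ij})$}. For every $i$, the map
$\J_i'$ is injective and, by $(\ast)$, it sends $Y_{\leq k}$ into
$Y_{\leq k+\gamma_{ij}}$ for $k\gg0$. Comparing ranks, we get $\gamma_{ij}\geq0$. The
column is nonzero, so we can fix $i$ with $m:=\gamma_{ij}>0$. Then
$\der_i'Y_{\leq k}\subseteq Y_{\leq k-m}$ for $k\gg0$, and so the kernel $W$ of
$\der_i'$ on $Y$ has rank at least $m$.

Since $W=e_i'W$, the element $H_i'$ acts on $W$ as the identity. Hence, for each integer
$\mu\geq1$, the eigenspace $E_\mu:=\ker_Y(H_i'-\mu)$ contains $(\J_i')^{\mu-1}W$ and has
rank at least $m$. The sum of the $E_\mu$ is direct and each $Y_{\leq k}$ is Noetherian,
so $Y_{\leq k}$ meets only finitely many $E_\mu$ non-trivially. We can therefore fix
$\mu$ such that $(\ast)$, with $a=H_i'$, applies to all nonzero elements of $E_\mu$.

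If $p_i$ involved a negative power of $\der_j$ then, by $(\ast)$ and since $B'$ is a
domain, $H_i'$ would raise the degree of these eigenvectors. Thus
\begin{equation}\label{nonneg}
p_i=p_i^0+(\text{terms with positive powers of }\der_j),
\end{equation}
where $p_i^0$ is a Laurent polynomial in the $\der_l$, $l\neq j$. Let
$0\neq y\in E_\mu$ have degree $k$. Comparing the leading coefficients in $H_i'y=\mu y$
gives the equality
$$\theta_{ij}(k+1)+\sum_{l\neq j}\theta_{il}H_l+p_i^0=\mu$$
in $B'$. So $\theta_{il}=0$ for $l\neq j$, and $p_i^0\in K$. Now (\ref{theta}) reads
$\theta_{ij}\gamma_{lj}=\delta_{il}$. Hence $\gamma_{lj}=0$ for $l\neq i$, and
$\theta_{ij}=1/m$.

In particular, $k$ is determined by $\mu$, i.e., all nonzero elements of $E_\mu$ have the
same degree. Taking the coefficient of $x_j^{[k]}$ embeds $E_\mu$ in $B'$. So $m=1$.

{\em Step 4}. By Step 3, each column of the non-singular matrix $(\gamma_{ij})$ is a
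standard basis vector. So there is a permutation $\pi$ such that, with $j=\pi(i)$,
$$\ov{\der_i'}=\lambda_i\der_j,\qquad\ov{H_i'}=H_j+p_i,$$
and (\ref{nonneg}) holds with $p_i^0\in K$. The endomorphism
$a\mapsto\sigma(a^*)^*$ sends $\der_i$ to $\lambda_i^{-1}\der_j$ and $H_i$ to
$H_j+p_i^*$ modulo $\ga_n$, where $p_i^*$ is obtained from $p_i$ by inverting all the
$\der_l$. By (\ref{nonneg}) for this endomorphism, $p_i$ involves no positive power of
$\der_j$ either. Therefore $p_i=p_i^0\in K$. $\Box$

\gap

By (\ref{rel}), the algebra $\mI_n$ has the automorphisms that permute the indices, and
the torus of automorphisms $\der_i\mapsto\lambda_i\der_i$,
$\J_i\mapsto\lambda_i^{-1}\J_i$, $H_i\mapsto H_i$.

\begin{theorem}\label{DIX}
Every algebra endomorphism $\sigma$ of $\mI_n$ is an automorphism. More precisely, it is
the product of a permutation of the indices, an element of the torus, and the conjugation
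by a unit from $1+\ga_n$.
\end{theorem}

{\it Proof}. By Proposition \ref{SYMB}, after composing $\sigma$ with a permutation and an
element of the torus we may assume that
$$\der_i'\equiv\der_i,\qquad\J_i'\equiv\J_i,\qquad H_i'\equiv H_i+c_i\mod\ga_n .$$
We have to show that $\sigma$ is then inner.

{\em Step 1: the elements $u$ and $v$}. Fix $N$ such that
$(\der_i'-\der_i)\bs^N=(H_i'-H_i-c_i)\bs^N=0$ for all $i$, and put
$$u:=\sigma(\bd)^N\bs^N,\qquad v:=\bd^N\sigma(\bs)^N .$$
Both elements lie in $1+\ga_n$. The choice of $N$ gives $\der_i'\bs^N\J_i=\bs^N$. This
yields the first equality below and, by iteration, the second:
\begin{equation}\label{uid}
\der_i'u\J_i=u,\qquad u\bs^N=\bs^N,\qquad H_i'u=u(H_i+c_i).
\end{equation}
The third holds because $H_i'\sigma(\bd)^N=\sigma(\bd)^N(H_i'-N)$ and
$H_i'\bs^N=(H_i+c_i)\bs^N=\bs^N(H_i+c_i+N)$.

We prove the following statement by induction on $|I|$.

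\gap

{\em Claim. $c_i=0$ for all $i\in I$; and, as operators on $X_I$, $uv=vu=1$ and
$\J_i'u=u\J_i$ for $i=1,\ldots,n$.}

\gap

For $I=\emptyset$ this is clear, as $\ga_n$ annihilates $B_n$. Let $I\neq\emptyset$ and
$X:=X_I$. By induction and Lemma \ref{BIMOD}.(2), the right $B(J)$-module $(1-uv)X$ is
finitely generated. It maps onto $X/uX$, so $X/uX$ is finitely generated too.

{\em Step 2: the $H_i'$, $i\in I$, are simultaneously diagonalizable on $X$}. For
$\mu\in K^I$, let
$$E_\mu:=\bigcap_{i\in I}\ker_X(H_i'-\mu_i),\qquad
G_\mu:=\bigcap_{i\in I}\ker_X(H_i+c_i-\mu_i).$$
Thus $G_\mu=x^{[\beta]}B(J)$ if $\mu_i=\beta_i+1+c_i$ for some $\beta\in\N^I$ and all
$i\in I$, and $G_\mu=0$ otherwise. By (\ref{uid}), $uG_\mu\subseteq E_\mu$. The sum
$E:=\bigoplus E_\mu$ is a right $B(J)$-submodule that contains $uX$, and it is stable under
$\sigma(\mI_n)$, by (\ref{rel}). So $X/E$, with $\mI_n$ acting through $\sigma$, is a
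bimodule that is finitely generated over $B(J)$. By Lemma \ref{BIMOD}.(3), $X=E$. Then
$X/uX=\bigoplus_\mu E_\mu/uG_\mu$, and since this module is finitely generated,
\begin{equation}\label{almost}
E_\mu=uG_\mu\quad\text{for all but finitely many }\mu .
\end{equation}

{\em Step 3: the eigenspaces}. Let $i\in I$, and let $\epsilon_i$ be the corresponding
standard basis vector of $K^I$. If $\mu_i\neq1$ then $e_i'E_\mu=0$, as $e_i'(H_i'-1)=0$.
In this case $\der_i':E_\mu\to E_{\mu-\epsilon_i}$ is a bijection with inverse $\J_i'$. If
$\mu_i$ is not a positive integer, it follows that $E_\mu\simeq E_{\mu-k\epsilon_i}$ for all
$k\in\N$, and the latter module is zero for $k\gg0$, by (\ref{almost}). Call $\mu$
{\em positive} if all $\mu_i$ are positive integers. We have shown that $E_\mu=0$ unless
$\mu$ is positive, and that
\begin{equation}\label{down}
(\der')^\alpha:E_{\mu+\alpha}\to E_\mu\quad\text{is a bijection for all positive }\mu
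\text{ and all }\alpha\in\N^I .
\end{equation}
By Lemma \ref{BIMOD}.(1), $u$ is the identity on $x^{[\beta]}B(J)$ for large $\beta$. So the
weights of these modules are positive, and $c_i\in\Z$ for $i\in I$. By (\ref{almost}),
$E_\mu=G_\mu$ for large $\mu$. Hence, by (\ref{down}), $E_\mu$ is free of rank one for
every positive $\mu$. Moreover, $u=(\der')^\alpha u\J^\alpha$ by (\ref{uid}). Taking
$\alpha$ large, we conclude that
\begin{equation}\label{bij}
u:G_\mu\to E_\mu\quad\text{is a bijection whenever }\mu\text{ is positive and }
G_\mu\neq0 .
\end{equation}

{\em Step 4: $c_i=0$ for $i\in I$, and $u$ is bijective on $X$}. If $|I|>1$ then $c_i=0$ by
induction. Let $I=\{i\}$. By (\ref{bij}), the kernel of $u$ on $X$ has rank
$\max\{-c_i,0\}$ and the cokernel has rank $\max\{c_i,0\}$. On the other hand,
$(u-1)X\subseteq X_{\leq k}$ for some $k$, by Lemma \ref{BIMOD}.(1). So $u$ preserves
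$X_{\leq k}$ and induces the identity on $X/X_{\leq k}$. Its kernel and cokernel are
therefore those of an endomorphism of the finite rank module $X_{\leq k}$, and their ranks
are equal. Hence $c_i=0$. In both cases, $G_\mu\neq0$ iff $\mu$ is positive, and $u$ is
bijective by (\ref{bij}).

{\em Step 5: end of the induction}. We check that $e_i'u\J_i=0$ on $X$ for all $i$. If
$i\in I$ then $u\J_iX$ lies in the sum of the $E_\mu$ with $\mu_i\geq2$, which $e_i'$
annihilates. If $i\in J$ then $e_i'\in\ga_n$ annihilates $E_\mu=G_\mu$ for large $\mu$, and
it commutes with $(\der')^\alpha$ for $\alpha\in\N^I$. By (\ref{down}), it annihilates $X$.
Now (\ref{uid}) gives the following equalities of operators on $X$:
$$u\J_i=\J_i'\der_i'u\J_i=\J_i'u,\qquad
vu=\bd^N\sigma(\bs)^Nu=\bd^Nu\bs^N=\bd^N\bs^N=1 .$$
Since $u$ is bijective, also $uv=1$ on $X$. The Claim is proved.

{\em Step 6}. Take $I=\{1,\ldots,n\}$. The module $X_I=P_n$ is faithful, so $u$ is a unit
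of $\mI_n$, $\J_i'u=u\J_i$ and, by (\ref{uid}), $H_i'u=uH_i$. The space $\der_i'ue_iP_n$
lies in the sum of the $E_\mu$ with $\mu_i=0$, so it is zero. Hence
$$\der_i'u=\der_i'u(\J_i\der_i+e_i)=u\der_i .$$
Therefore $\sigma(a)=uau^{-1}$ for all $a\in\mI_n$. $\Box$

\end{document}
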